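\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\hcA{\hat{\mathcal{A}}}
\def\hcF{\hat{\mathcal{F}}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fsp{\mathfrak{sp}}
\def\sd{\mathsf{d}}
\def\crit{\mathrm{cr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Dispersive deformations of the Vlasov and Euler brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

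\begin{abstract}
We classify, up to Miura transformations, all dispersive deformations of the Vlasov bracket on a phase space of dimension $2n\geq4$. They are parametrised by one arbitrary function of one variable. Constant functions give the Moyal bracket, and the others give nonlinear brackets in which the Planck constant depends on the density. For $n=1$, which is the bracket of the two-dimensional Euler equation, we determine the infinitesimal deformations in every order in terms of the Birkhoff normal form at a critical point of the vorticity. We also construct a family of full deformations depending on infinitely many functions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Vlasov bracket is the Lie-Poisson bracket of the Lie algebra of functions on a symplectic vector space.

Let $x=(x^1,\dots,x^{2n})$ be Darboux coordinates, so that the nonzero entries of the Poisson tensor are $\omega^{2k-1,2k}=-\omega^{2k,2k-1}=1$. Put $\partial_i=\partial_{x^i}$ and
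\[
\{f,g\}_k=\omega^{i_1j_1}\cdots\omega^{i_kj_k}\,(\partial_{i_1}\cdots\partial_{i_k}f)\,(\partial_{j_1}\cdots\partial_{j_k}g),\qquad \{f,g\}=\{f,g\}_1 .
\]
For a scalar field $u(x)$ with values in an open interval $U$, the bracket is
\begin{equation}\label{vlasov}
\{F,G\}^0=\int u\,\{F',G'\}\,dx,\qquad F'=\frac{\delta F}{\delta u}.
\end{equation}
It is the Hamiltonian structure of the Liouville and Vlasov equations~\cite{mo80}. For $n=1$ it is also that of the incompressible Euler equation in the plane, with $u$ the vorticity~\cite{mw83}.

Let $\cA=C^\infty(U)[u^S:|S|\geq1]$ be the algebra of differential polynomials, where $u^S=\partial^Su$ has degree $|S|$. The bracket~\eqref{vlasov} is homogeneous of degree two. A \emph{dispersive deformation} of it is a Poisson bracket
\begin{equation}\label{def}
\{u(x),u(y)\}^\epsilon=\{u(x),u(y)\}^0+\sum_{k\geq1}\epsilon^k\sum_{|S|\leq k+2}A_{k,S}\,\partial^S\delta(x-y),
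\end{equation}
where $A_{k,S}\in\cA$ has degree $k+2-|S|$. Two deformations are \emph{equivalent} if they are related by a Miura transformation $u\mapsto u+\sum_{k\geq1}\epsilon^kF_k$, with $F_k\in\cA$ of degree $k$. The problem is to describe the equivalence classes.

For brackets of Dubrovin-Novikov type, which have degree one, the same problem has been studied extensively. In one space dimension all deformations of a nondegenerate bracket are trivial~\cite{g02}. Carlet, Casati and Shadrin~\cite{ccs17} computed the Poisson cohomology of the scalar brackets in any dimension and found it to be large; a closed formula is given in~\cite{c26}. In two dimensions they classified the scalar deformations by a sequence of constants~\cite{ccs18}.

Much less is known about~\eqref{vlasov}. Casati~\cite{c16} posed the problem for $n=1$ and showed by direct computation that the deformations of orders $\epsilon$ and $\epsilon^2$ are trivial. The deformations that are \emph{linear} in $u$ are deformations of the underlying Lie algebra. Here it is classical that the Moyal bracket $\{f,g\}-\frac{\hbar^2}{24}\{f,g\}_3+\cdots$ is essentially the only one~\cite{v75,gu80,f90}.

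Our first result solves the nonlinear problem for $n\geq2$.

\begin{theorem}\label{thmA}
Let $n\geq2$. For every $c\in C^\infty(U)$ there is a dispersive deformation of~\eqref{vlasov} of the form
\begin{equation}\label{normal}
\{F,G\}^{[c]}=\int\Big(u\,\{F',G'\}+\epsilon^4\,C(u)\,\{F',G'\}_3\Big)dx+O(\epsilon^8),\qquad \frac{dC}{du}=c .
\end{equation}
Every dispersive deformation of~\eqref{vlasov} is equivalent to $\{\,,\}^{[c]}$ for exactly one function $c$.
\end{theorem}

The Moyal bracket has $c=-\hbar^2/24$. Thus the only freedom in deforming the Vlasov bracket is the choice of a squared Planck constant, which may be any function of $u$. If $c$ is not constant, the bracket is not equivalent to a linear one (Remark~\ref{nonlinear}).

The Euler bracket behaves differently. Let $n=1$, call the coordinates $x,y$, and put $\Delta=u_{xx}u_{yy}-u_{xy}^2$. A \emph{critical density} is a finite sum
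\[
f=\sum_{a,b\geq0} f_{ab}\,\delta^{(a)}(u_x)\,\delta^{(b)}(u_y),\qquad f_{ab}\in\cA .
\]
A nondegenerate critical point of $u$ contributes $\sgn(\Delta)\,\phi_f$ to the integral of $f$. Here $\phi_f$ is a function of the jet of $u$ at that point, a differential polynomial divided by a power of $\Delta$. Let $\cC_k$ be the space of those $\phi_f$ of degree $k$ for which $f$ is invariant under area-preserving changes of coordinates. Such a function depends only on the Birkhoff normal form~\cite{b27} of the jet, which over $\mathbb C$ is
\begin{equation}\label{birkhoff}
u_0+a_1xy+a_2(xy)^2+\cdots,\qquad a_1^2=-\Delta,\quad \deg a_j=2j .
\end{equation}
For $k$ divisible by $4$, let $\cB_k$ be the span over $C^\infty(U)$ of the monomials $a_1^{m_1}a_2^{m_2}\cdots$ of degree $k$, with all $m_j\geq0$, such that
\begin{equation}\label{free}
m_1\geq22+\sum_{j\geq2}(5j-6)\,m_j .
\end{equation}

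\begin{theorem}\label{thmB}
Let $n=1$.
\begin{enumerate}
\item[(i)] Nontrivial infinitesimal deformations of~\eqref{vlasov} occur only in the orders $\epsilon^{k+4}$ with $k=0,4,8,\dots$. In order $\epsilon^{k+4}$ they are classified by $\cC_k$ modulo constants. We have $\cC_0=C^\infty(U)$, and $\cC_k$ contains $g(u)\Delta^{k/4}$ for every $g\in C^\infty(U)$.
\item[(ii)] Deformations of the form~\eqref{normal} exist for every $c$, and different functions $c$ give inequivalent deformations.
\item[(iii)] We have $\cB_k\subset\cC_k$. To every sequence $\phi_k\in\cB_k$ there corresponds a dispersive deformation, whose first nonzero correction represents the first nonzero $\phi_k$. Different sequences give inequivalent deformations.
\end{enumerate}
\end{theorem}

The rank of $\cB_k$ tends to infinity with $k$. So the Euler bracket has an infinite supply of functional parameters that have no counterpart in higher dimension. We do not determine which elements of $\cC_k$, beyond those in (ii) and (iii), extend to full deformations. For $n=1$ the classification is therefore complete only at the infinitesimal level.

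Both theorems come from a localisation property of the Poisson cohomology. The variational derivative embeds its nonconstant part in a Gelfand-Fuks cohomology with coefficients in $\cA$. The classes that involve derivatives of $u$ disappear as soon as one component of the gradient of $u$ is inverted. They are therefore concentrated on the critical locus, which has codimension $2n$, and they cannot occur in cohomological degree less than $2n$. Deformations live in degree two and obstructions in degree three, which is why $n=1$ is exceptional.

Several of our tools are standard: the reduction to the isotropy subalgebra~\cite{fu86}, contractible pairs as used in local BRST cohomology~\cite{bbh00}, and the description of invariant cochains by graphs~\cite{k93}. The parity argument for obstructions is familiar from the theory of star products.

Section~\ref{s2} sets up the variational calculus. In Section~\ref{s3} we prove the localisation property and describe the Poisson cohomology in degrees less than $2n$. Section~\ref{s4} contains the proof of Theorem~\ref{thmA}, and Section~\ref{s5} that of Theorem~\ref{thmB}.

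\section{Variational calculus for the Vlasov bracket}\label{s2}

\subsection{The $\theta$ formalism}

We follow~\cite{ccs17,ccs18}. Let $\Theta$ be the exterior algebra on the variables $\theta^S$, $|S|\geq0$, and let
\[
\hcA=\cA\otimes\Theta,\qquad \hcF=\hcA\big/\textstyle\sum_i\partial_i\hcA,\qquad \bar\Theta=\Theta\big/\sum_i\partial_i\Theta .
\]
The projection to $\hcF$ is denoted by $\int$. We write $u_i=\partial_iu$ and $\theta_i=\partial_i\theta$.

There are three gradations on $\hcA$. The \emph{degree} $d$ counts derivatives, the \emph{super degree} $p$ counts the factors $\theta^S$, and the \emph{polynomial degree} $\pi$ counts the factors $u^S$ with $|S|\geq1$. The first two descend to $\hcF$. Homogeneous components are written $\hcF^p_d$, and similarly for cohomology groups.

Local bivectors are the elements of $\hcF^2$, and the Schouten bracket is
\[
[Q,R]=\int\Big(\frac{\delta Q}{\delta\theta}\frac{\delta R}{\delta u}+(-1)^p\frac{\delta Q}{\delta u}\frac{\delta R}{\delta\theta}\Big),\qquad Q\in\hcF^p .
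\]
The bracket~\eqref{vlasov} corresponds to $P=\frac12\int u\{\theta,\theta\}\in\hcF^2_2$. A deformation is a formal series $Q=P+\sum_{d\geq3}Q_d$ with $[Q,Q]=0$, where $Q_d\in\hcF^2_d$ is the coefficient of $\epsilon^{d-2}$. Miura transformations act as $e^{\ad X}$, where $X=\sum_{k\geq1}X_k$ and $X_k\in\hcF^1_k$.

The Poisson cohomology $H(\hcF)$ is the cohomology of $d_P=[P,\cdot\,]$. This differential raises the degree by two. It is induced by the odd derivation $D_P$ of $\hcA$ that commutes with the $\partial_i$ and satisfies
\[
D_Pu=\{\theta,u\},\qquad D_P\theta=\tfrac12\{\theta,\theta\}.
\]

\subsection{A differential on $\hcA$}

Set
\[
\sd=D_P-\{\theta,\cdot\,\},\qquad E=\frac{\delta}{\delta u}.
\]
Introduce the Taylor series
\[
\bar u(z)=\sum_{|S|\geq1}u^S\frac{z^S}{S!},\qquad \bar\theta(z)=\sum_{|S|\geq2}\theta^S\frac{z^S}{S!}.
\]
On Taylor series the derivation $\{\theta,\cdot\,\}$ acts as the bracket, in the variables $z$, with the linear function $\theta_iz^i$. Hence
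\begin{equation}\label{dformulas}
\begin{gathered}
\sd u=0,\qquad \sd\theta_i=0,\qquad \sd\theta=-\tfrac12\omega^{ij}\theta_i\theta_j,\\
\sd\bar u=\{\bar\theta,\bar u\},\qquad \sd\bar\theta=\tfrac12\{\bar\theta,\bar\theta\}.
\end{gathered}
\end{equation}
It follows that $\sd^2=0$, that $\sd$ preserves $\pi$, and that as a complex
\begin{equation}\label{tensor}
(\hcA,\sd)=C^\infty(U)\otimes\cH\otimes\cK ,
\end{equation}
where
\[
\cH=\Lambda[\theta,\theta_1,\dots,\theta_{2n}],\qquad
\cK=\R[u^S:|S|\geq1]\otimes\Lambda[\theta^S:|S|\geq2].
\]
Note that $H^1(\cH)$ is spanned by the $\theta_i$, and that $H^p(\cH)$ lies in degrees at most $p$.

\begin{lemma}\label{chain}
We have $\int\sd f=d_P\int f$ and $E\,\sd=\sd\,E$. The second identity remains true if some of the $u_i$ are inverted.
\end{lemma}

\begin{proof}
The expression $\{\theta,f\}=\partial_j(\omega^{ij}\theta_if)$ is a divergence. This gives the first identity, and also $E\,\sd=E\,D_P$. Adjoin an even field $v$ and put $D_Pv=\{\theta,v\}$. Then $D_P$ commutes with the derivation $\partial_v=\sum_S v^S\,\partial/\partial u^S$. Since $\int\partial_vf=\int v\,Ef$, we obtain
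\[
\int v\,E(D_Pf)=\int D_P(v\,Ef)=\int\big(\{\theta,v\}\,Ef+v\,D_PEf\big)=\int v\,\sd Ef .\qedhere
\]
\end{proof}

\subsection{From densities to functionals}

Fix $u_0\in U$. Let $f_t$ be obtained from $f\in\hcA$ by the substitution $u\mapsto u_0+t(u-u_0)$, $u^S\mapsto tu^S$. Evaluation at $t=0$ splits the complex $\hcF$ as $\bar\Theta\oplus\hcF'$, where $\hcF'$ is its kernel. The operator
\[
hf=(u-u_0)\int_0^1f_t\,dt
\]
commutes with $\sd$, by~\eqref{dformulas}, and preserves the three gradations. Integrating $\frac{d}{dt}\int f_t$ over $[0,1]$ gives the homotopy formula
\begin{equation}\label{homotopy}
R=\int hE(R),\qquad R\in\hcF' .
\end{equation}

\begin{proposition}\label{summand}
We have $H(\hcF)=H(\bar\Theta)\oplus H(\hcF')$, and integration induces an isomorphism
\[
H(\hcA,\sd)\big/\ker E\;\cong\;H(\hcF)/H(\bar\Theta)\cong H(\hcF'),
\]
where $E$ is regarded as an operator on $H(\hcA,\sd)$.
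\end{proposition}

\begin{proof}
The operator $E$ vanishes on $\bar\Theta$. By Lemma~\ref{chain} and~\eqref{homotopy}, it induces an injection $H(\hcF')\to H(\hcA,\sd)$, and every class of $H(\hcF')$ is the integral of a $\sd$-cocycle.
\end{proof}

\section{The Poisson cohomology}\label{s3}

\subsection{Main result}

In super degree less than $2n$ the cohomology is determined by cochains with constant coefficients.

\begin{theorem}\label{cohom}
For $p<2n$,
\[
H^p(\hcF)\cong H^p(\bar\Theta,d_P)\oplus\big(C^\infty(U)\otimes H^p(\Theta,\sd)\big).
\]
The element $c\otimes\gamma$ is represented by $\int C(u)\gamma$, where $dC/du=c$ and $C(u_0)=0$.
\end{theorem}

Put $\Gamma=\{\theta,\theta\}_3$, and let $Sp$ be the linear symplectic group. The following consequences are what we need for the deformation problem.

\begin{corollary}\label{low}\leavevmode
\begin{enumerate}
\item[(a)] For $n\geq1$ we have $H^1_d(\hcF)=0$ if $d\geq2$, and $H^2_d(\hcF)=0$ if $d\geq3$ is odd. The cocycle $\int C(u)\Gamma$ is exact only if $C$ is constant.
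\item[(b)] For $n\geq2$ and $d\geq3$ we have $H^2_d(\hcF)=0$ unless $d=6$. Every class in $H^2_6(\hcF)$ is represented by some $\int C(u)\Gamma$.
\item[(c)] Let $n\geq2$, and let $d\geq12$ be divisible by $4$. Then every $Sp$-invariant cocycle in $\hcF^3_d$ is the coboundary of an $Sp$-invariant bivector.
\end{enumerate}
\end{corollary}

The proofs occupy the rest of this section.

\subsection{Cohomology away from the critical points}

For $I\subset\{1,\dots,2n\}$, let $\cK_I$ be obtained from $\cK$ by inverting the $u_i$ with $i\in I$. The gradations and the derivation $\sd$ extend to $\cK_I$.

\begin{lemma}\label{chart}
If $I$ is not empty, then $H(\cK_I)$ vanishes in positive polynomial degree. If moreover $n=1$, then $H^p_d(\cK_I)=0$ for $d>2p$.
\end{lemma}

\begin{proof}
We may assume that $1\in I$. Write $z=(z^1,z^2,z')$, and let $R_I$ be the part of $\cK_I$ of super degree zero. As $u_1$ is invertible, we can use $v=\bar u$ in place of $z^1$ as a formal coordinate on the hyperplane $z^2=0$. Define an odd series $\kappa(v,z')$ by
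\begin{equation}\label{kappa}
\bar\theta(z^1,0,z')=\kappa\big(\bar u(z^1,0,z'),z'\big).
\end{equation}
It vanishes to second order at the origin. Its coefficient at $v^a z'^{\,T}$ has polynomial degree $-a$ and degree $|T|$.

We claim that the coefficients of $\kappa$, together with the elements $\sd u^S$ for $|S|\geq1$, freely generate $\cK_I$ as an exterior algebra over $R_I$. All of them are $R_I$-linear in the $\theta^S$. Work modulo the $\theta^S$ of lower order. The coefficients of $\kappa$ of a given order are then related by an invertible linear change to the $\theta^S$ of that order with no derivative in $x^2$. Also $\sd u^S$ equals $-u_1\partial_2\theta^S$ plus terms with fewer derivatives in $x^2$. The change of generators is therefore triangular and invertible.

Next we compute $\sd\kappa$. Write $\bar\theta=\kappa(\bar u,z')+z^2\chi$, and let $\kappa_v$ and $\kappa_j$, $j\geq3$, be the derivatives of $\kappa$ in $v$ and $z^j$. On $z^2=0$ the chain rule gives
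\begin{align*}
\{\bar\theta,\bar u\}&=\kappa_j\{z^j,\bar u\}+\chi\{z^2,\bar u\},\\
\tfrac12\{\bar\theta,\bar\theta\}&=\tfrac12\{\kappa,\kappa\}'+\big(\kappa_j\{z^j,\bar u\}+\chi\{z^2,\bar u\}\big)\kappa_v,
\end{align*}
where $\{\,,\}'$ is the bracket in $z'$ at fixed $v$. Applying $\sd$ to~\eqref{kappa} gives $\frac12\{\bar\theta,\bar\theta\}=\sd\kappa+\{\bar\theta,\bar u\}\kappa_v$. Hence
\[
\sd\kappa=\tfrac12\{\kappa,\kappa\}' .
\]

So $\cK_I$ is the tensor product of two complexes: the algebraic de Rham complex of $R_I$, and the exterior algebra on the coefficients of $\kappa$. The cohomology of the first is generated by the classes $\sd u_i/u_i$, $i\in I$, which have polynomial degree zero and degree two. The second lies in polynomial degrees $\pi\leq0$, and for $n=1$ it lies in degree zero. Both statements follow.
\end{proof}

\subsection{Localisation at the critical points}

Let $\cK^\crit$ be the quotient of $\cK_{\{1,\dots,2n\}}$ by the sum of the $\cK_I$ with $|I|=2n-1$. It is spanned by the monomials in which every $u_i$ has a negative exponent. Since $\cK$ is a free module over $\R[u_1,\dots,u_{2n}]$, the \v Cech sequence
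\begin{equation}\label{cech}
0\to\cK\to\bigoplus_{|I|=1}\cK_I\to\bigoplus_{|I|=2}\cK_I\to\cdots\to\cK_{\{1,\dots,2n\}}\to\cK^\crit\to0
\end{equation}
is an exact sequence of complexes.

\begin{proposition}\label{local}
The connecting map $H^{p-2n}_{d-4n}(\cK^\crit)\to H^p_d(\cK)$ preserves $\pi$, and it is an isomorphism for $\pi>0$. For $n=1$ and $d>2p$ it is an isomorphism for all $\pi$.
\end{proposition}

\begin{proof}
Split~\eqref{cech} into $2n$ short exact sequences. Each connecting map raises $p$ by one and $d$ by two. In the stated ranges the cohomology of the middle terms vanishes, by Lemma~\ref{chart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cohom}]
For $p<2n$, Proposition~\ref{local} shows that $H^p(\cK)$ vanishes in positive polynomial degree. By~\eqref{tensor} it follows that $H^p(\hcA,\sd)=C^\infty(U)\otimes H^p(\Theta,\sd)$. On this space $E$ acts by $C\otimes\gamma\mapsto (dC/du)\otimes\gamma$. Now apply Proposition~\ref{summand}.
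\end{proof}

\subsection{Cochains with constant coefficients}

Let $\fm$ be the maximal ideal of $\R[[z]]$. Under the Poisson bracket, $\fm^2=\fsp\ltimes\fm^3$ is a Lie algebra. By~\eqref{dformulas}, $\cK$ is its continuous Chevalley-Eilenberg complex with coefficients in $\R[u^S:|S|\geq1]$.

We use the Hochschild-Serre factorisation~\cite{hs53,fu86}: if the module $M$ is a sum of finite-dimensional $\fsp$-modules, then
\begin{equation}\label{HS}
H(\fm^2;M)\cong H(\fsp)\otimes H(\fm^3;M)^{Sp}.
\end{equation}
Here $H^1(\fsp)=H^2(\fsp)=0$, and $H^3(\fsp)$ has degree $6$. Since $-1\in Sp$ acts by $(-1)^d$, the cohomology $H(\cK)$ lies in even degrees.

The next lemma is essentially contained in~\cite{v75,gu80}. We include a proof.

\begin{lemma}\label{graphs}
For $n\geq1$ we have $H^1(\fm^2;\R)=0$ and $H^2(\fm^2;\R)=\R\,\Gamma$. If $n\geq2$ and $d\geq12$ is divisible by $4$, then $H^3_d(\fm^2;\R)=0$.
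\end{lemma}

\begin{proof}
By~\eqref{HS} it suffices to consider invariant cochains of $\fm^3$. A $p$-cochain is an alternating polynomial $T$ in $p$ vectors $\xi_1,\dots,\xi_p$, of order at least three in each. An invariant one is a polynomial in the pairings $\omega_{ij}=\omega(\xi_i,\xi_j)$. These are algebraically independent for $p\leq3$, and for $p=4$ if $n\geq2$. We regard a monomial in the $\omega_{ij}$ as a multigraph with $d/2$ edges, all of whose vertices have valence at least three.

Up to normalisation, the differential of $T$ is $\sum_{i<j}(-1)^{i+j}\omega_{ij}\,T(\xi_i+\xi_j,\dots)$, where graphs with a vertex of valence less than three are discarded. Call an edge simple if it has multiplicity one. The coefficient of a graph in $\sd T$ is then a sum over its simple edges. Each term is a nonzero number times the coefficient in $T$ of the graph with that edge contracted.

There are no invariant $1$-cochains. The invariant $2$-cochains are spanned by the $\omega_{12}^N$ with $N\geq3$ odd. For $N=3$ we get $\Gamma$, which is closed because no admissible graph has three vertices and four edges. For $N\geq5$, the graph $\omega_{23}\,\omega_{12}^2\,\omega_{13}^{N-2}$ has a single simple edge, so it occurs in $\sd(\omega_{12}^N)$. This proves the first statement.

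Now let $T$ be a $3$-cocycle with $N+1$ edges, where $N\geq5$ is odd. Take a graph without simple edges. It has a vertex joined to both other vertices. Split this vertex in two, giving one multiple edge to each half, and join the halves by a simple edge. The result has only one simple edge, so the original graph does not occur in $T$.

By the valence condition, the remaining graphs are, up to relabelling, $\omega_{23}\,\omega_{12}^r\,\omega_{13}^{N-r}$ with $2\leq r\leq N-2$. Let $t_r$ be their coefficients, so that $t_r=\pm t_{N-r}$. Subtracting a multiple of $\sd(\omega_{12}^N)$, we may assume $t_2=0$. For $4\leq r\leq N-2$, the graph
\[
\omega_{14}\,\omega_{23}\,\omega_{12}^2\,\omega_{24}^{r-2}\,\omega_{34}^{N-r}
\]
has exactly two simple edges. Contracting them gives the graphs with coefficients $t_r$ and $t_2$. Hence $t_r=0$. Finally $t_3=\pm t_{N-3}=0$, because $N-3$ is even. So $T=0$.
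\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
We start with $\bar\Theta$. Its elements of super degree $p$ are the alternating polynomials in $\xi_1,\dots,\xi_p$, restricted to $\sum\xi_i=0$. In particular $\bar\Theta^1$ lies in degree zero. An element of $\bar\Theta^2$ is an odd polynomial $b(\xi)$, and its differential is proportional to $\omega_{12}\big(b(\xi_1)+b(\xi_2)+b(\xi_3)\big)$. This vanishes only if $b$ is linear, so $H^2_d(\bar\Theta)=0$ for $d\geq2$. An invariant element of $\bar\Theta^3_d$ is a multiple of $\omega_{12}^{d/2}$. If $4$ divides $d$, it is both symmetric and alternating, hence zero.

Proposition~\ref{local} and Lemma~\ref{graphs} give $H^0(\cK)=\R$ and $H^1(\cK)=0$ for all $n$. So, by~\eqref{tensor}, $H^1(\hcA,\sd)$ lies in degree one, and
\begin{equation}\label{H2A}
H^2_d(\hcA,\sd)=C^\infty(U)\otimes H^2_d(\cK),\qquad d\geq3 .
\end{equation}
This space is zero for odd $d$. Also $E(C\,\Gamma)=(dC/du)\,\Gamma$, and $\Gamma$ is not exact. With Proposition~\ref{summand} this proves (a).

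For $n\geq2$ the groups $H^2(\cK)$ and $H^3(\cK)$ lie in polynomial degree zero, so Lemma~\ref{graphs} applies to them. This proves (b). It also gives $H^3_d(\hcA,\sd)=0$ for $d$ as in (c). An invariant cocycle in $\hcF^3_d$ has no component in $\bar\Theta$, so it is exact. The primitive can be taken invariant, because $Sp$ acts semisimply on $\hcF$.
\end{proof}

\section{Deformations of the Vlasov bracket}\label{s4}

\subsection{Separating deformations}

The following lemma holds for all $n\geq1$.

\begin{lemma}\label{separate}
Let $Q$ and $Q'$ be equivalent deformations that agree in degrees less than $d$. Suppose that $Q$ has only terms of even degree. Then $Q'_d-Q_d$ is a coboundary.
\end{lemma}

\begin{proof}
We first show that every cocycle $X_k\in\hcF^1_k$ with $k\geq1$ is the lowest term of a series $Y$ with $[Y,Q]=0$. If $k\geq2$, then $X_k=[P,F]$ by Corollary~\ref{low}(a), and we take $Y=[Q,F]$. If $k=1$, we construct $Y=X_1+Y_3+Y_5+\cdots$ term by term. At each step the lowest term of $[Y,Q]$ is a cocycle of odd degree, and it can be removed by Corollary~\ref{low}(a).

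Now let $Q'=e^{\ad X}Q$, and let $X_k$ be the lowest term of $X$. Then $Q'-Q$ equals $d_PX_k$ plus terms of degree greater than $k+2$. If $k+2\geq d$, the claim follows. Otherwise $X_k$ is a cocycle. The transformation $e^{\ad X}e^{-\ad Y}$ then also maps $Q$ to $Q'$, and its logarithm starts in degree greater than $k$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

The equation $[Q,Q]=0$ is equivalent to the sequence of equations
\begin{equation}\label{MC}
d_PQ_d=-R_{d+2},\qquad R_{d+2}=\frac12\sum_{\substack{a+b=d+2\\ a,b\geq3}}[Q_a,Q_b].
\end{equation}
If those with index less than $d$ hold, then $R_{d+2}$ is a cocycle, by the Jacobi identity.

\emph{Existence.} Put $Q_6=\frac12\int C(u)\Gamma$, which depends only on $c$ because $\int\Gamma=0$. Put $Q_d=0$ for $d\not\equiv2\pmod 4$. Let $d\geq10$ with $d\equiv2\pmod4$, and suppose that $Sp$-invariant terms of lower degree have been found. Then $R_{d+2}$ is an invariant cocycle whose degree is at least $12$ and divisible by $4$. By Corollary~\ref{low}(c), equation~\eqref{MC} has an invariant solution $Q_d$. This gives a deformation $Q^{[c]}$ of the form~\eqref{normal}.

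\emph{Completeness.} Let $Q$ be any deformation. If two deformations agree in degrees less than $d$, their difference in degree $d$ is a cocycle. If it is a coboundary, it is removed by a transformation $e^{\ad X}$ with $X\in\hcF^1_{d-2}$, which leaves the lower terms unchanged. By Corollary~\ref{low}(b) we can therefore arrange that $Q_3=Q_4=Q_5=0$, and that $Q_6=\frac12\int C(u)\Gamma$ for some $C$. We can then make $Q$ agree with $Q^{[c]}$ in the degrees $7,8,\dots$ in turn. The composition of these transformations converges degree by degree.

\emph{Uniqueness.} If $Q^{[c]}$ and $Q^{[\tilde c]}$ are equivalent, then $\int(C-\tilde C)\Gamma$ is exact by Lemma~\ref{separate}. Hence $c=\tilde c$, by Corollary~\ref{low}(a). \qed

\begin{remark}\label{nonlinear}
The multivectors that are linear in $u$ are closed under the Schouten bracket. The map $f\mapsto\frac{d}{dt}f[u_0+tu]\big|_{t=0}$ is a projection onto them that commutes with $d_P$. So for a linear deformation the terms of degrees $3$, $4$ and $5$ can be removed by linear transformations. Applying the projection to $Q_6=\frac12\int C\Gamma+d_PX$ then shows that $c$ is constant.
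\end{remark}

\section{Deformations of the Euler bracket}\label{s5}

In this section $n=1$. Let $\cO=\R[u^S:|S|\geq2]$, and let $\cD$ be the span of the monomials $u_x^{-a}u_y^{-b}$ with $a,b\geq1$. Then $\cK^\crit$ is the Chevalley-Eilenberg complex of $\fm^2$ with coefficients in $\cO\otimes\cD$. The span $\cD_j$ of the monomials with $a+b=j$ is an irreducible $\mathfrak{sl}_2$-module of dimension $j-1$.

\subsection{Two lemmas on critical points}

The first lemma concerns nondegenerate critical points.

\begin{lemma}\label{parity}
For $p\leq1$, the group $H^p(\cK^\crit[\Delta^{-1}])$ lies in degrees $d\equiv2\pmod4$.
\end{lemma}

\begin{proof}
The differential does not increase $j$, so we may pass to the graded pieces $\cO[\Delta^{-1}]\otimes\cD_j$. On these, $\fm^3$ acts trivially on $\cD_j$ and on the second derivatives of $u$. By~\eqref{HS} we have to consider the $SL_2$-invariant cochains of $\fm^3$.

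We complexify. Let $N$ be the normaliser of the diagonal torus in $SL_2$. The variety of nondegenerate quadratic forms is $SL_2\times_N\{a\,xy:a\neq0\}$. Hence restriction to $u_{xx}=u_{yy}=0$, $u_{xy}=a$ identifies the $SL_2$-invariant cochains with the $N$-invariant cochains on this slice.

Filter by the exponent of $a$. The filtration is finite for fixed $p$, $d$ and $\pi$. The leading part of the differential is
\[
u^{(r,s)}\mapsto(r-s)\,a\,\theta^{(r,s)},\qquad r+s\geq3 .
\]
Its cohomology is $\cD_j$ tensored with the algebra generated by $a^{\pm1}$ and the variables $u^{(r,r)}$, $\theta^{(r,r)}$ with $r\geq2$.

Torus invariance forces the factor from $\cD_j$ to be $(u_xu_y)^{-k}$, with $j=2k$. The Weyl element of $N$ multiplies $u^{(r,r)}$ and $\theta^{(r,r)}$ by $(-1)^r$, and it multiplies $a=u^{(1,1)}$ by $-1$. On the zero weight vector $(u_xu_y)^{-k}$ of $\cD_{2k}$ it acts by $(-1)^{k-1}$. So it acts on a monomial of degree $d$ by $-(-1)^{d/2}$. Invariance requires $d/2$ to be odd.
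\end{proof}

The second lemma controls the poles along $\Delta=0$. It is a Hilbert-Mumford estimate for the cusp $y^2+x^3$. Define the \emph{height} of a homogeneous element to be
\[
\nu=12\pi-5d .
\]
For example, $\nu(\Delta)=4$.

\begin{lemma}\label{cusp}
A nonzero homogeneous $\mathfrak{sl}_2$-invariant of $\cO[\Delta^{-1}]/\cO$ has height at most $-4$. A nonzero homogeneous $\mathfrak{sl}_2$-invariant of $(\cO[\Delta^{-1}]/\cO)\otimes\cD$ has height at most $-18$.
\end{lemma}

\begin{proof}
Write the invariant as $\Delta^{-l}\Psi$, with $l\geq1$ and $\Psi$ regular and not divisible by $\Delta$. The restriction of $\Psi$ to the cone $\Delta=0$ is invariant and nonzero. Over $\mathbb C$, every orbit in this cone meets the subspace $u_{xx}=u_{xy}=0$. So $\Psi$ contains a monomial without $u_{xx}$ and $u_{xy}$. By torus invariance this monomial has as many derivatives in $x$ as in $y$.

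Give $u^{(r,s)}$ the weight $6-2r-3s$. The total weight of the monomial is then $\nu(\Psi)/2$. Every variable of $\cO$ other than $u_{xx}$ and $u_{xy}$ has weight at most zero, and every monomial of $\cD$ has weight at most $-7$. Hence $\nu(\Psi)\leq0$ in the first case and $\nu(\Psi)\leq-14$ in the second. The factor $\Delta^{-l}$ lowers the height by at least $4$.
\end{proof}

\begin{proposition}\label{vanish}
Let $d\geq8$ be divisible by $4$. Then $H^3_d(\hcA,\sd)$ vanishes in heights $\nu>-48$.
\end{proposition}

\begin{proof}
The terms $H^1(\cH)\otimes H^2(\cK)$ of~\eqref{tensor} have odd degree, $H^1(\cK)$ is zero, and $H^3(\cH)$ has degree at most three. So only $H^3_d(\cK)$ contributes. By Proposition~\ref{local} it is isomorphic to $H^1_{d-4}(\cK^\crit)$. Consider the exact sequence
\[
H^0_{d-6}\big(\cK^\crit[\Delta^{-1}]/\cK^\crit\big)\to H^1_{d-4}(\cK^\crit)\to H^1_{d-4}(\cK^\crit[\Delta^{-1}]).
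\]
The last group is zero by Lemma~\ref{parity}. By Lemma~\ref{cusp}, the first is zero unless $12\pi-5(d-6)\leq-18$, that is, unless $12\pi-5d\leq-48$.
\end{proof}

\subsection{Infinitesimal deformations}

We prove Theorem~\ref{thmB}(i). The correspondence
\[
u_x^{-a-1}u_y^{-b-1}\;\longleftrightarrow\;\frac{(-1)^{a+b}}{a!\,b!}\,\delta^{(a)}(u_x)\,\delta^{(b)}(u_y)
\]
respects multiplication by $u_x$ and $u_y$ and differentiation in these variables. It identifies $C^\infty(U)\otimes\cO\otimes\cD$ with the space of critical densities. The invariant densities are those with $\sd f=0$, and $\deg\phi_f=\deg f-2$.

For $d\leq5$ we have $H^2_d(\cK)=0$ by~\eqref{HS}, since a $2$-cochain of $\fm^3$ has degree at least six. Hence $H^2_d(\hcF)=0$ for $d=3,4,5$.

Let $d\geq6$, and tensor~\eqref{cech} with $C^\infty(U)\otimes\cH$. By Proposition~\ref{local} and~\eqref{H2A}, the connecting map is an isomorphism from the invariant critical densities of degree $d-4$ onto $H^2_d(\hcA,\sd)$. By Lemma~\ref{chain}, $E$ is an endomorphism of this exact sequence of complexes, so it commutes with the connecting map. Since $H^2_d(\bar\Theta)=0$, Proposition~\ref{summand} gives
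\[
H^2_d(\hcF)\cong\{\text{invariant critical densities of degree }d-4\}\big/\ker E .
\]

It remains to see that $Ef=0$ exactly when $\phi_f$ is constant. Evaluated near a nondegenerate critical point of $u$, the critical density $Ef$ is a distribution. This distribution is the variational derivative of the functional $\sgn(\Delta)\phi_f$. The jet at the critical point can be varied freely, so $Ef=0$ implies that $\phi_f$ is constant. Conversely, if $\phi_f$ is constant, the distribution vanishes for all such $u$. The coefficients of the highest derivatives of $\delta$ in $Ef$ then vanish on all nondegenerate critical jets, so $Ef=0$.

Hence $H^2_d(\hcF)$ is $\cC_{d-6}$ modulo constants. By Lemma~\ref{parity}, this space is zero unless $d\equiv2\pmod4$.

The density $(u_xu_y)^{-1}$ is invariant, and it is annihilated by $u_x$ and $u_y$. So if $\phi\in\cO$ is an invariant of the jet at a critical point and $g\in C^\infty(U)$, then
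\begin{equation}\label{density}
f=g(u)\,\phi\,\Delta\,(u_xu_y)^{-1}
\end{equation}
is invariant, and $\phi_f=g(u)\phi$. This applies to $\phi=\Delta^{k/4}$. Finally, $H^2_6(\cK)=\R\,\Gamma$ by~\eqref{HS} and Lemma~\ref{graphs}. So the densities~\eqref{density} with $\phi=1$ are the only invariant ones of degree two, and $\cC_0=C^\infty(U)$. \qed

\subsection{Full deformations}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Take $Q^{[c]}$ for $n=2$, and set to zero all the variables that contain a derivative in $x^3$ or $x^4$. This operation commutes with the variational derivatives, hence with the Schouten bracket. It sends $P$ and $\Gamma$ to their analogues for $n=1$. So it produces a deformation of the form~\eqref{normal}. Inequivalence follows from Lemma~\ref{separate} and Corollary~\ref{low}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(iii)]
The coefficients in~\eqref{birkhoff} are determined up to $a_j\mapsto(-1)^ja_j$. On the slice used in Lemma~\ref{parity}, the normalisation procedure divides only by $a_1$. Hence a monomial $\phi=a_1^{m_1}a_2^{m_2}\cdots$ of degree $k$ divisible by $4$ is an invariant element of $\cO[\Delta^{-1}]$. Its polynomial degree is $\sum m_j$, so
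\[
\nu(\phi)=\sum_j(12-10j)\,m_j .
\]
Condition~\eqref{free} says that $\nu(\phi)\geq44$. By Lemma~\ref{cusp}, such a monomial lies in $\cO$. Then~\eqref{density} shows that $\cB_k\subset\cC_k$.

Say that an element of $\hcF$ has height at least $\nu$ if it has a density all of whose monomials have height at least $\nu$. The density~\eqref{density} has the same polynomial degree as $\phi$, and the connecting map preserves $\pi$. So every $\phi_k\in\cB_k$ is represented by a cocycle $Z(\phi_k)\in\hcF^2_{k+6}$ of height at least $44-30=14$. We take $Z(0)=0$.

We now construct $Q$ with $Q_d=0$ for $d\not\equiv2\pmod4$, and with every $Q_d$, $d\geq6$, of height at least $14$. Suppose that the terms of degree less than $d$ have been found, where $d\equiv2\pmod4$. The operator $\delta/\delta\theta$ does not lower the height, and $E$ lowers it by at most $12$. Hence the cocycle $R_{d+2}$ in~\eqref{MC} has height at least $16$. In particular its density has $\pi>0$, so it lies in $\hcF'$.

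The $\sd$-cocycle $E(R_{d+2})$ has height at least $4$, and its degree is divisible by $4$. By Proposition~\ref{vanish} it equals $\sd B$ for some $B\in\hcA^2_d$. Since $\sd$ preserves $\pi$ and raises the degree by two, we can take $B$ of height at least $14$. We choose $B$ as a function of $R_{d+2}$ alone, with $B=0$ if $R_{d+2}=0$. By~\eqref{homotopy} we have $R_{d+2}=d_P\int hB$. So
\[
Q_d=Z(\phi_{d-6})-\int hB
\]
solves~\eqref{MC} and has height at least $14$. This completes the induction.

Suppose that two sequences first differ at the index $k$. The corresponding deformations agree in degrees less than $k+6$. In degree $k+6$ they differ by a cocycle that represents a nonzero element of $\cB_k$, and this cocycle is not exact by part (i). By Lemma~\ref{separate} the two deformations are inequivalent.
\end{proof}

\end{document}
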